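\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Rep}{\mathcal{R}\mathit{ep}}
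\newcommand{\Par}{\mathcal{P}\mathit{ar}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\frakj}{\mathfrak{j}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Essential dimension with and without genericity]{Essential dimension of sheaves and quiver representations, with and without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula, in characteristic zero, for the essential dimension of the stack of representations of any quiver with any dimension vector, and of the stack of parabolic bundles of any type on a curve of any genus. Many of these stacks lack the genericity property. We show that the essential dimension is always governed by the positive part in a Zariski decomposition of the dimension vector. It is an explicit integer plus the largest canonical dimension of a product of Severi-Brauer varieties of prescribed degrees, and the essential $p$-dimension is completely explicit. We also prove the genericity property for the singular stacks of semistable Higgs bundles and of local systems in genus at least two, and of semistable sheaves on K3 and abelian surfaces with positive Mukai square and general polarization.
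\end{abstract}

\maketitle

\section{Introduction}
Essential dimension, which goes back to Buhler and Reichstein \cite{br}, counts the independent parameters that are needed to write down an algebraic object. For a moduli stack one asks for the largest value taken on its objects. The stack has the \emph{genericity property} if this value is attained over a generic point. Smooth Deligne-Mumford stacks in characteristic zero have this property \cite{brv}, and \cite{rv} extends that result to objects with reductive automorphism groups.

Sheaves and modules usually have non-reductive automorphism groups. Biswas, Dhillon and Hoffmann \cite{bdh} proved the genericity property for vector bundles on a curve of genus $g\geq 2$, and found that it fails on elliptic curves. Their formula for $g\geq2$ is an equality if the conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{ckm} holds. Dhillon and Valluri \cite{dv} extended it to parabolic bundles in genus $g\geq 2$, improving on \cite{bdl}. They point out that their dimension counts are confined to curves. Scavia \cite{scavia} studied the generic essential dimension for quivers. He proved genericity for certain families of dimension vectors, and showed that it fails for some dimension vector unless the quiver has finite type or a loop at every vertex. For wild quivers and for parabolic bundles in low genus, this leaves open what the essential dimension is and where it is attained.

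This article answers both questions. Let $q$ be the Tits form of a quiver. Below each dimension vector $\alpha$ there is a largest vector $\alpha^\flat$ that pairs non-positively with all simple roots. Write $\theta$ for the connected components of $\alpha^\flat$. Theorem \ref{thm:main} states that the representations of dimension vector $\alpha$ have essential dimension
\begin{equation}\label{eq:intro}
 \sum_{q(\theta)=0}\gcd(\theta)\;+\sum_{q(\theta)<0}\bigl(1-q(\theta)\bigr)\;+\;c_0(h_1,\ldots,h_m).
\end{equation}
Here the $h_j$ are the numbers $\gcd(\theta)$ with $q(\theta)<0$, and $c_0(h_1,\ldots,h_m)$ is the largest canonical dimension of a product of Severi-Brauer varieties of these degrees. For the essential $p$-dimension, the last term is replaced by $\sum_j(p^{v_p(h_j)}-1)$. The maximum is attained at a direct sum of generic objects whose dimension vectors add up to $\alpha^\flat$, and a constant object. The same theorem covers parabolic bundles in every genus. In particular, the three answers for $g=0$, $g=1$ and $g\geq2$ in \cite[Section 7]{bdh} become cases of one formula.

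We then pass to homological dimension two, where the stacks are singular. Theorem \ref{thm:cy} proves the genericity property for sheaves on K3 and abelian surfaces, for Higgs bundles, and for local systems. For example, if $g\geq 2$ and $n$ is a prime power, then the $n$-dimensional representations of the surface group of genus $g$ have essential dimension $(2g-2)n^2+n+1$.

No conjecture is assumed in these theorems. However, we do not evaluate $c_0(h)$ for general $h$, and so we do not decide whether the bound in \cite[Theorem 7.3]{bdh} is always sharp. Formula \eqref{eq:intro} is explicit when the $h_j$ are powers of one prime.

The essential dimension of an object is its number of moduli plus a term coming from division algebras. We treat both terms by the methods of \cite{bdh}. For quivers, the largest number of moduli is known from the work of Kac \cite{kac} and Crawley-Boevey \cite{cb1,cb2}. The difficulty is that an object with fewer moduli could have a larger second term. We show that the degrees of its division algebras divide the Jordan type of a general nilpotent endomorphism. Proposition \ref{prop:weighted} turns this divisibility into a loss of moduli that is just large enough.

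Throughout, $k$ is a field of characteristic zero, and $p$ is a prime or $0$. A \emph{prime-to-$p$ extension} is a finite field extension of degree prime to $p$; for $p=0$ it is the trivial extension. For an object $E$ over a field $K\supseteq k$, the number $\ed_p(E)$ is the least $\trdeg_k K_0$ such that $E$ descends to $K_0\subseteq K'$ for some prime-to-$p$ extension $K'$ of $K$. For a stack, $\ed_p$ is the supremum over its objects. Thus $\ed_0$ is the usual essential dimension.

The article is organized as follows. Section \ref{sec:sb} recalls canonical dimension. Sections \ref{sec:forms} and \ref{sec:moduli} deal with the division algebras and with the moduli of an object. Section \ref{sec:zariski} contains the combinatorics. The two main theorems are proved in Sections \ref{sec:one} and \ref{sec:two}.

\section{Products of Severi-Brauer Varieties}\label{sec:sb}
Let $X$ be a smooth projective geometrically integral variety over a field $F\supseteq k$. Its \emph{canonical $p$-dimension} $\cd_p(X)$ is the least dimension of a closed subvariety of $X$ that has a point over a prime-to-$p$ extension of $F(X)$. It equals the essential $p$-dimension over $F$ of the functor that takes $L\supseteq F$ to a point if $X(L)\neq\emptyset$, and to $\emptyset$ otherwise; see \cite{km06} and \cite[Section 4]{merkurjev}. So it depends only on the class of fields over which $X$ has a point. The definition gives
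\begin{equation}\label{eq:cd}
 \cd_p(X_L)\leq\cd_p(X)\qquad\text{and}\qquad \cd_p(X\times X')\leq\cd_p(X)+\dim X'.
\end{equation}

\begin{definition}
Let $c_p(h_1,\ldots,h_m)$ be the maximum of $\cd_p\bigl(\prod_j\SB(A_j)\bigr)$ over all fields $F\supseteq k$ and all central simple $F$-algebras $A_j$ of degree $h_j$. It is $0$ if $m=0$.
\end{definition}

\begin{proposition}\label{prop:c}
For a prime $p$, we have $c_p(h_1,\ldots,h_m)=\sum_j(p^{v_p(h_j)}-1)$. Moreover $\max_p c_p\leq c_0\leq\sum_p c_p$, where $p$ runs through the primes.
\end{proposition}
\begin{proof}
We may replace each $\SB(A_j)$ by the product of the Severi-Brauer varieties of the primary division algebras underlying $A_j$. The product of the factors for primes other than $p$ has a closed point of degree prime to $p$. This gives both upper bounds. The inequality $c_p\leq c_0$ is clear.

By \cite[Theorem 2.1]{km08}, the class of splitting fields of a finite subgroup of exponent $p$ in a Brauer group has canonical $p$-dimension $\min\sum_i(\operatorname{ind}a_i-1)$, where the minimum is over all bases $(a_i)$. Let $A_j$ be Brauer equivalent to a tensor product of $v_p(h_j)$ symbol algebras of degree $p$, with all entries independent variables over $k(\mu_p)$. Any linear combination involving $[A_j]$ has index at least $p^{v_p(h_j)}$. So the nonzero classes $[A_j]$ form a minimizing basis.
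\end{proof}

One also knows $c_0(6)=3$, by \cite[Theorem 1.3]{ckm}. The following specialization argument is standard; compare \cite{rv}.

\begin{lemma}\label{lem:special}
Let $\Y$ be a smooth connected algebraic stack over $k$, and let $X\to\Y$ be a fiber product of Severi-Brauer schemes. For each field-valued point $y$ of $\Y$, there is a field-valued point $y'$ over the generic point of $\Y$ with $\cd_p(X_y)\leq\cd_p(X_{y'})$.
\end{lemma}
\begin{proof}
Let $y\in\Y(L)$. By \cite[Th\'eor\`eme 6.3]{lmb}, there is a smooth morphism $U\to\Y_L$ from a connected scheme such that $y$ lifts to $U(L)$. Let $y'$ be given by the generic point of $U$. A regular system of parameters at the lift of $y$ reduces us to comparing the special fiber $X_s$ and the generic fiber $X_\eta$ over a discrete valuation ring.

Let $Y\subseteq X_\eta$ be a closed subvariety with a point over a prime-to-$p$ extension $K'$ of the function field of $X_\eta$. The valuation defined by the divisor $X_s$ has an extension to $K'$ whose residue field is a prime-to-$p$ extension of the function field of $X_s$. By properness, the special fiber of the closure of $Y$ has a point over this residue field. That fiber has dimension at most $\dim Y$.
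\end{proof}

\section{Forms of an Object and Their Division Algebras}\label{sec:forms}
In this section and the next, an \emph{object} is a finite-dimensional module over a fixed finitely generated $k$-algebra, or a coherent sheaf with proper support on a fixed quasi-projective scheme or orbifold curve over $k$. We allow extension of scalars to any field $K\supseteq k$, and call the object \emph{geometric} if $K$ is algebraically closed. Objects form an algebraic stack, locally of finite type over $k$. The spaces $\Hom$ and $\Ext^1$ are finite-dimensional and commute with field extensions. The Krull-Schmidt theorem holds. So does the Noether-Deuring theorem: objects that become isomorphic over a larger field are isomorphic.

Let $\frakj(E)$ be the radical of $\End(E)$. We call $E$ a \emph{brick} if all its endomorphisms are scalars. For $\varphi\in\frakj(E)$ and $i\geq1$, put
\[
 Z_i(\varphi):=\ker\varphi\cap\im\varphi^{i-1}\cong\ker\varphi^i/\ker\varphi^{i-1}.
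\]
A \emph{linear functor} is a family of $K$-linear functors from objects over $K$ to finite-dimensional $K$-vector spaces, compatible with field extensions.

Let $E$ be a geometric object. Its field of moduli $F=k(E)$ is the residue field of the corresponding point of the stack, and $E$ is defined over $\bar F$. A \emph{form} of $E$ over $L\supseteq F$ is an $L$-point of the residual gerbe. We write $\ed_p[E]$ for the supremum of $\ed_p$ over all forms of $E$. Parts (i) and (ii) below are a version of \cite[Theorem 5.3 and Proposition 3.6]{bdh}.

\begin{proposition}\label{prop:forms}
There are finitely many integers $m_\lambda\geq1$ and finite-dimensional division $F$-algebras $D_\lambda$, with center $l_\lambda$ and degree $d_\lambda$, with the following properties.
\begin{itemize}
\item[i)] We have $E\cong\bigoplus_\lambda\bigoplus_\sigma E_\sigma^{\oplus m_\lambda}$, where $\sigma$ runs through the $F$-embeddings $l_\lambda\to\bar F$. The $E_\sigma$ are indecomposable and pairwise non-isomorphic. Those with the same $\lambda$ are Galois conjugate.
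\item[ii)] Let $X_\lambda$ be the Weil restriction from $l_\lambda$ to $F$ of the variety of right ideals of reduced dimension $\gcd(m_\lambda,d_\lambda)$ in $D_\lambda$, and put $X_E:=\prod_\lambda X_\lambda$. Then $E$ has a form over $L$ if and only if $X_E(L)\neq\emptyset$. Moreover
\[
 \ed_p[E]=\trdeg_kF+\cd_p(X_E),\qquad \dim X_\lambda\leq[l_\lambda:F]\,m_\lambda(d_\lambda-1).
\]
\item[iii)] For all $\varphi$ in a Zariski dense subset of $\frakj(E_\sigma)$, the degree $d_\lambda$ divides $\dim\Phi(Z_i(\varphi))$ for every $i$ and every linear functor $\Phi$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose a form of $E$ over an extension of $F$ of finite degree $t$, and let $N$ be its restriction of scalars to $F$. Then $N_{\bar F}\cong E^{\oplus t}$. Write $N=\bigoplus N_\lambda^{\oplus n_\lambda}$ with pairwise non-isomorphic indecomposables $N_\lambda$, and put $D_\lambda:=\End(N_\lambda)/\frakj(N_\lambda)$.

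Let $L\supseteq F$. Write $l_\lambda\otimes_FL=\prod_\mu L_\mu$, and let $i_\mu$ be the index of $D_\lambda$ over the field $L_\mu$. Radicals commute with field extensions in characteristic zero. Lifting idempotents therefore gives
\[
 (N_\lambda)_L\cong\bigoplus_\mu M_\mu^{\oplus d_\lambda/i_\mu},
\]
where the $M_\mu$, for all $\lambda$ and $\mu$, are indecomposable and pairwise non-isomorphic. For $L=\bar F$ this yields (i), with $m_\lambda=n_\lambda d_\lambda/t$.

For general $L$, the object $(M_\mu)_{\bar L}$ is the sum of the $E_\sigma^{\oplus i_\mu}$ over the embeddings $\sigma$ that belong to $L_\mu$. The $t$-th power of a form of $E$ over $L$ is isomorphic to $N_L$, so the form is a sum of copies of the $M_\mu$. Hence a form exists if and only if each $i_\mu$ divides its $m_\lambda$. This means $X_E(L)\neq\emptyset$. Forms over $L$ are unique up to isomorphism, and all their fields of definition contain $F$. This gives the formula for $\ed_p[E]$. The variety of ideals of reduced dimension $u$ has dimension $u(d_\lambda-u)$, which completes (ii).

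By the Wedderburn-Malcev theorem, $D_\lambda$ lifts to a subalgebra of $\End(N_\lambda)$. This makes $N_\lambda$ into an object $\tilde N$ over $l_\lambda$ with an action of $D_\lambda$, and $\tilde N\otimes_\sigma\bar F\cong E_\sigma^{\oplus d_\lambda}$. Let $R$ be the centralizer of $D_\lambda$ in $\End(\tilde N)$. Then $R\otimes_\sigma\bar F=\End(E_\sigma)$, so the radical of $R$ is Zariski dense in $\frakj(E_\sigma)$. For $\varphi$ in this radical, $D_\lambda$ acts on the subobject $\tilde Z_i:=\ker\varphi\cap\im\varphi^{i-1}$ of $\tilde N$. Therefore $d_\lambda^2$ divides $\dim_{l_\lambda}\Phi(\tilde Z_i)=d_\lambda\dim\Phi(Z_i(\varphi))$.
\end{proof}

Since $E$ is defined over any field over which all $E_\sigma$ are, we also have
\begin{equation}\label{eq:sum}
 \trdeg_kk(E)\leq\sum_{\lambda,\sigma}\trdeg_kk(E_\sigma).
\end{equation}

\section{Counting Moduli of Indecomposable Objects}\label{sec:moduli}
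For a geometric point $\xi$ of an algebraic stack locally of finite type over $k$, let
\[
 \delta(\xi):=\trdeg_kk(\xi)-\dim\Aut(\xi)
\]
be the dimension of its closure. Under a morphism of stacks, $\delta(\xi)$ is at most $\delta$ of the image point plus the dimension of the fiber. For geometric objects $E$ and $E'$, put
\[
 \eta(E,E'):=\dim\Ext^1(E,E')-\dim\Hom(E,E').
\]
This is the dimension of the stack of extensions of $E$ by $E'$. Deformation theory gives $\delta(E)\leq\eta(E,E)$.

The next theorem adapts \cite[Theorem 6.1 and Corollary 6.3]{bdh}. It does not require $\Ext^2$ to vanish.

\begin{theorem}\label{thm:count}
Let $E$ be an indecomposable geometric object, and let $\varphi$ be a geometric generic point of $\frakj(E)$. Put $Z_i:=Z_i(\varphi)$ and $Q_i:=\im\varphi^{i-1}/\im\varphi^i$. Let $N_i$ be the kernel of the epimorphism $Q_i\to Q_{i+1}$ induced by $\varphi$. Then
\[
 \trdeg_kk(E)\leq1+\sum_{i\geq1}\bigl(\delta(N_i)+\eta(Q_{i+1},N_i)+\eta(Q_i,Z_{i+1})\bigr).
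\]
\end{theorem}
\begin{proof}
Let $\calN$ be the stack of objects with a nilpotent endomorphism, where in families the cokernels of all its powers are required to be flat. It is representable over the stack of objects. Since $\varphi$ is generic in $\frakj(E)$, which has codimension one in $\End(E)$,
\begin{equation}\label{eq:pair}
 \delta(E,\varphi)\geq\delta(E)+\dim\frakj(E)=\trdeg_kk(E)-1.
\end{equation}

Put $I:=\im\varphi$ and $\psi:=\varphi|_I$. Then $\coker\psi=Q_2$ and $\ker\psi=Z_2$. Let $\calN'$ be the stack of pairs $(I,\psi)$ in $\calN$ together with an epimorphism from some object onto $\coker\psi$. We have forgetful morphisms
\[
 (E,\varphi)\longmapsto(I,\psi,\,Q_1\twoheadrightarrow Q_2)\longmapsto\bigl((I,\psi),N_1\bigr).
\]
The fiber of the second one is the stack of extensions of $Q_2$ by $N_1$.

To describe the fiber of the first one, put $P:=Q_1\times_{Q_2}I$. The kernel of $P\twoheadrightarrow Q_1$ is $\psi(I)$. The projection $E\to Q_1$ and the map $\varphi:E\to I$ define an epimorphism $E\to P$ with kernel $Z_2$. Over $\psi(I)\subseteq P$, this extension restricts to
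\begin{equation}\label{eq:ext}
 0\longrightarrow Z_2\longrightarrow I\longrightarrow\psi(I)\longrightarrow0.
\end{equation}
Conversely, let an extension $E$ of $P$ by $Z_2$ be given, with an identification of its restriction and \eqref{eq:ext}. Then the composition $E\to P\to I\to E$ is an endomorphism that induces the given data. Taking the Baer difference with one such extension identifies the fiber with the stack of extensions of $P/\psi(I)=Q_1$ by $Z_2$. Hence
\[
 \delta(E,\varphi)\leq\delta(I,\psi)+\delta(N_1)+\eta(Q_2,N_1)+\eta(Q_1,Z_2).
\]
This inequality holds for every point of $\calN$. We iterate it and use \eqref{eq:pair}.
\end{proof}

The following case is known for curves, orbifold curves and quivers; see \cite{bdh,dv,scavia2}, and compare \cite{laumon}.

\begin{corollary}\label{cor:hered}
Suppose that $\Ext^2$ vanishes for all objects, and let $\chi=-\eta$ be the Euler form. Then $\trdeg_kk(E)\leq1-\sum_i\chi(Z_i,Z_i)$.
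\end{corollary}
\begin{proof}
In the Grothendieck group we have $[Q_i]=[Z_i]=[N_i]+[Z_{i+1}]$. So the $i$-th summand in Theorem \ref{thm:count} is at most $-\chi(Q_i,N_i)-\chi(Q_i,Z_{i+1})=-\chi(Z_i,Z_i)$.
\end{proof}

\section{Zariski Decomposition of Dimension Vectors}\label{sec:zariski}
Let $\Gamma$ be a finite quiver with vertex set $V$; loops and cycles are allowed. Its Tits form and the associated symmetric form are
\[
 q(x):=\sum_{v\in V}x_v^2-\sum_{v\to v'}x_vx_{v'},\qquad (x,y):=q(x+y)-q(x)-q(y).
\]
The unit vectors satisfy $q(\one_v)\leq1$, and $(\one_v,\one_{v'})\leq0$ for $v\neq v'$. We order $\bbN^V$ coordinatewise. The \emph{components} of $x\in\bbN^V$ are its restrictions to the connected components of its support.

\begin{definition}
A vector $\gamma\in\bbN^V$ is \emph{nef} if $(\gamma,\one_v)\leq0$ for all $v\in V$.
\end{definition}

The condition is automatic for $v\notin\supp\gamma$. Sums and components of nef vectors are nef. A nef vector has $q(\gamma)\leq0$; we call it \emph{isotropic} if $q(\gamma)=0$, and \emph{anisotropic} otherwise. The nonzero nef vectors with connected support form Kac's fundamental region. The next lemma is an integral analogue of Bauer's description \cite{bauer} of the Zariski decomposition on a surface.

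\begin{lemma}\label{lem:flat}
Let $x\in\bbN^V$.
\begin{itemize}
\item[i)] There is a largest nef vector $x^\flat\leq x$. It is reached by repeatedly subtracting any $\one_v$ that pairs positively with the current vector.
\item[ii)] We have $q(x^\flat)\leq q(x)$. If $x\neq0$ and $x^\flat=0$, then $q(x)\geq1$.
\item[iii)] If $\gamma$ is nef and $x\leq\gamma$, then $q(\gamma)\leq q(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $(x,\one_v)>0$. Then $x_v>0$ and $q(\one_v)=1$, so
\[
 q(x-\one_v)=q(x)-(x,\one_v)+1\leq q(x).
\]
If $\gamma\leq x$ and $\gamma_v=x_v$, then $(\gamma,\one_v)\geq(x,\one_v)>0$. So every nef vector below $x$ is below $x-\one_v$. This proves (i) and the first claim of (ii). If the process ends at $0$, then its last nonzero vector has $q=1$, which gives the second claim. In (iii), we have $2q(\gamma)-2q(x^\flat)=(\gamma+x^\flat,\gamma-x^\flat)\leq0$.
\end{proof}

\begin{lemma}\label{lem:orth}
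Let $\gamma$ and $\gamma'$ be nonzero nef vectors with $(\gamma,\gamma')=0$, such that $\gamma+\gamma'$ has connected support. Then they are proportional and isotropic.
\end{lemma}
\begin{proof}
We have $(\gamma,\one_v)=0$ for all $v\in\supp\gamma'$. So no vertex of $\supp\gamma'\setminus\supp\gamma$ is adjacent to $\supp\gamma$. By connectedness and symmetry, the two supports are the same set $S$, and both vectors are orthogonal to all $\one_v$ with $v\in S$. In particular they are isotropic. Choose the largest $c\in\mathbb{Q}$ with $y:=\gamma-c\gamma'\geq0$. Then $y$ vanishes at some vertex of $S$. If it vanishes at $v\in S$, then it vanishes at all neighbors of $v$, because $(y,\one_v)=0$. Hence $y=0$.
\end{proof}

\begin{definition}
For $\alpha\in\bbN^V$, let $\theta$ run through the components of $\alpha^\flat$, and put
\[
 \nu(\alpha):=\sum_{q(\theta)=0}\gcd(\theta)+\sum_{q(\theta)<0}\bigl(1-q(\theta)\bigr).
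\]
\end{definition}

\begin{proposition}\label{prop:weighted}
Let $\gamma_1,\ldots,\gamma_t$ be nonzero nef vectors with $\sum\gamma_i\leq\alpha$, and let $d_i\geq1$ divide $\gamma_i$. Suppose that $d_i=1$ whenever $\gamma_i$ and $\alpha^\flat$ have an anisotropic component in common. Then
\[
 \sum_i\bigl(d_i-q(\gamma_i)\bigr)\leq\nu(\alpha).
\]
\end{proposition}
\begin{proof}
The sum of the $\gamma_i$ is nef, and hence at most $\alpha^\flat$. Replacing each $\gamma_i$ by its components, all with weight $d_i$, does not decrease the left side. We may therefore assume that $t\geq1$, that the $\gamma_i$ have connected support, and that $\alpha=\theta$ is nef with connected support.

If $\theta$ is isotropic, then it is orthogonal to every vector supported in $\supp\theta$. By Lemma \ref{lem:orth}, each $\gamma_i$ is proportional to $\theta$. So $q(\gamma_i)=0$, and $\sum d_i\leq\sum\gcd(\gamma_i)\leq\gcd(\theta)$.

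Now let $\theta$ be anisotropic. Suppose that $\gamma_i+\gamma_j$ has connected support for some $i\neq j$. If $(\gamma_i,\gamma_j)<0$, then
\[
 -(\gamma_i,\gamma_j)\geq d_id_j\geq d_i+d_j-1,
\]
and we replace the two vectors by their sum, with weight $1$. If $(\gamma_i,\gamma_j)=0$, then they are proportional and isotropic, and we replace them by their sum, with weight $\gcd(\gamma_i+\gamma_j)\geq d_i+d_j$. Both operations preserve the hypotheses and do not decrease the left side. So we may assume that the supports of the $\gamma_i$ are disjoint and not joined by arrows. Put $\gamma:=\sum\gamma_i$, so that $q(\gamma)=\sum q(\gamma_i)$. By Lemma \ref{lem:flat}(iii), it suffices to find $x\in\bbN^V$ with $x\leq\theta$ and
\begin{equation}\label{eq:x}
 q(x)\leq q(\gamma)+1-\sum_id_i.
\end{equation}

Suppose first that $U:=\supp\theta\setminus\supp\gamma$ has $u\geq1$ elements. Take $x:=\gamma+\sum_{v\in U}\one_v$. Contract each $\supp\gamma_i$ to a vertex, and choose a spanning tree in the resulting quotient of $\supp\theta$. Each of its $t+u-1$ edges has an end in $U$ and contributes at most $-1$ to $q(x)-q(\gamma)$. For each $i$, some edge of the tree meets $\supp\gamma_i$ and contributes at most $-d_i$. These $t$ edges are distinct. Therefore
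\[
 q(x)-q(\gamma)\leq u-(t+u-1)-\sum_i(d_i-1),
\]
which is \eqref{eq:x}.

If $U$ is empty, then $t=1$. If $\gamma=\theta$, then $d_1=1$ and we take $x=\gamma$. Otherwise put $y:=\theta-\gamma$. If $(\gamma,\one_v)$ vanished for all $v\in\supp y$, then $y$ would be nef and orthogonal to $\gamma$, and Lemma \ref{lem:orth} would make $\theta$ isotropic. So $(\gamma,\one_v)\leq-d_1$ for some $v\in\supp y$, and $x:=\gamma+\one_v$ satisfies \eqref{eq:x}.
\end{proof}

\section{Essential Dimension of Quiver Representations and Parabolic Bundles}\label{sec:one}
Let $\Rep_{\Gamma,\alpha}$ be the stack of representations of $\Gamma$ with dimension vector $\alpha$. It is smooth and geometrically irreducible of dimension $-q(\alpha)$.

Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $k$, with distinct points $x_1,\ldots,x_s\in C(k)$, where $s\geq1$. Fix $w\geq1$. A \emph{parabolic bundle} is a vector bundle on $C$ with a flag of $w$ steps, not necessarily strict, in the fiber at each $x_i$. The dimensions $n_{ij}$ of the graded pieces form its \emph{type} $\tau$. Thus a type is an $s\times w$ matrix over $\bbN$ whose rows all have the same sum $r$. Ordinary vector bundles are the case $w=1$.

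Parabolic bundles are the vector bundles on the orbifold curve obtained by taking $w$-th roots of the $x_i$; see \cite{biswas,borne}. The $n_{ij}$ are then the multiplicities of the characters of $\mu_w$ in the fibers. Coherent sheaves on this orbifold curve have no $\Ext^2$. The stack $\Par_{\tau,e}$ of parabolic bundles of type $\tau$ and degree $e$ is smooth and geometrically irreducible of dimension
\[
 -\chi(E,E)=(g-1)r^2+\sum_i\sum_{j<j'}n_{ij}n_{ij'}.
\]
It has a $k$-point whenever $\tau\neq0$.

In this setting, let $\Gamma$ have a central vertex $0$ with $g$ loops, and $s$ legs with vertices $(i,1),\ldots,(i,w-1)$. Sort each row of $\tau$ so that $n_{i1}\geq n_{i2}\geq\cdots$, and define $\hat\tau\in\bbN^V$ by
\[
 \hat\tau_0:=r,\qquad\hat\tau_{(i,j)}:=r-n_{i1}-\cdots-n_{ij}.
\]
We call $\hat\tau$ the \emph{dimension vector} of the parabolic bundle. One has $q(\hat\tau)=\chi(E,E)$ and $\gcd(\hat\tau)=\gcd(\tau)$, and $\tau\mapsto\hat\tau$ commutes with taking multiples. The sum of the $j$ largest entries of a row is subadditive, so
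\begin{equation}\label{eq:super}
 \hat\tau+\hat\tau'\leq\widehat{\tau+\tau'}.
\end{equation}

\begin{lemma}\label{lem:type}
There is a type $\tau'\leq\tau$ with dimension vector $\hat\tau^\flat$.
\end{lemma}
\begin{proof}
For sorted rows we have $(\hat\tau,\one_{(i,j)})=n_{i,j+1}-n_{ij}\leq0$. So if $\hat\tau$ is not nef, then $(\hat\tau,\one_0)>0$. In that case, let $\tau_1$ arise from $\tau$ by lowering a largest entry of each row by one. Suppose that this entry occurs $t_i$ times in row $i$. Then $\hat\tau_1$ arises from $\hat\tau$ by subtracting $\one_0$, and then $\one_{(i,1)},\ldots,\one_{(i,t_i-1)}$ for each $i$. Each of the latter has pairing $1$ with the vector from which it is subtracted. Hence $\hat\tau_1^\flat=\hat\tau^\flat$, and we conclude by induction on $r$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $E$ be a geometric quiver representation or parabolic bundle. In the notation of Proposition \ref{prop:forms}, let $\beta_\lambda$ be the dimension vector of $E_\sigma$. Then $d_\lambda$ divides $\beta_\lambda$, and in the parabolic case it also divides the degree of $E_\sigma$. The nef vector $\gamma_\lambda:=d_\lambda\cdot(\beta_\lambda/d_\lambda)^\flat$ satisfies
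\[
 \trdeg_kk(E_\sigma)\leq1-q(\gamma_\lambda).
\]
If $\gamma_\lambda=0$, then $\trdeg_kk(E_\sigma)=0$ and $d_\lambda=1$.
\end{proposition}
\begin{proof}
Write $d=d_\lambda$. Consider the nonzero objects $Z_i(\varphi)$ for generic $\varphi\in\frakj(E_\sigma)$, and let $\rho_i$ be their dimension vectors. This makes sense in the parabolic case, since subsheaves of vector bundles on the orbifold curve are vector bundles. The $Z_i(\varphi)$ are the graded pieces of a filtration of $E_\sigma$. So their types and degrees add up to those of $E_\sigma$, and $\sum\rho_i\leq\beta_\lambda$ by \eqref{eq:super}. For quivers, $\sum\rho_i=\beta_\lambda$.

The numerical invariants of $Z_i(\varphi)$ are constant on a dense open subset of $\frakj(E_\sigma)$. We apply Proposition \ref{prop:forms}(iii) to the vector spaces at the vertices, or to the isotypic parts of the fibers and to $H^0$ and $H^1$. It follows that $d$ divides each $\rho_i$ and $\beta_\lambda$. By Riemann-Roch, it also divides the degree.

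The vectors $\rho_i':=d\cdot(\rho_i/d)^\flat$ are nef, so they pair non-positively. Their sum is nef, divisible by $d$ and at most $\beta_\lambda$. Hence it is at most $\gamma_\lambda$. Lemma \ref{lem:flat} gives
\[
 \sum_iq(\rho_i)\geq\sum_iq(\rho_i')\geq q\Bigl(\sum_i\rho_i'\Bigr)\geq q(\gamma_\lambda).
\]
The inequality now follows from Corollary \ref{cor:hered}. If $\gamma_\lambda=0$, then all $\rho_i'$ vanish, so $q(\rho_i)\geq d^2$. In that case Corollary \ref{cor:hered} gives $0\leq\trdeg_kk(E_\sigma)\leq1-d^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\X=\Rep_{\Gamma,\alpha}$, or let $\X=\Par_{\tau,e}$ with $\tau\neq 0$ and $\alpha:=\hat\tau$. Let $\theta_1,\ldots,\theta_m$ be the anisotropic components of $\alpha^\flat$. Put $h_j:=\gcd(\theta_j)$, except that $h_1:=\gcd(\alpha,e)$ if $\X=\Par_{\tau,e}$ and $\theta_1=\alpha$. Then
\[
 \ed_p(\X)=\nu(\alpha)+c_p(h_1,\ldots,h_m)
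\]
for $p=0$ and for every prime $p$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Let $E$ be a geometric object of $\X$. We use the notation of Propositions \ref{prop:forms} and \ref{prop:key}. The vector $\sum_\lambda[l_\lambda:F]\,m_\lambda\gamma_\lambda$ is nef and at most $\alpha$, so
\begin{equation}\label{eq:below}
 \sum_\lambda[l_\lambda:F]\,m_\lambda\gamma_\lambda\leq\alpha^\flat.
\end{equation}
Call $\lambda$ \emph{exceptional} if some $\theta_j$ is a component of $\gamma_\lambda$. By \eqref{eq:below}, each $\theta_j$ occurs for at most one $\lambda$, and then $l_\lambda=F$ and $m_\lambda=1$. So $X_\lambda=\SB(D_\lambda)$, and $d_\lambda$ divides $\theta_j$. If $\theta_j=\alpha$ in the parabolic case, then $E=E_\sigma$, and $d_\lambda$ also divides $e$. Thus $d_\lambda$ always divides $h_j$. Passing to matrix algebras, we get
\[
 \cd_p\Bigl(\prod_{\lambda\text{ exceptional}}X_\lambda\Bigr)\leq c_p(h_1,\ldots,h_m).
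\]

An index $\lambda$ with $\gamma_\lambda=0$ contributes nothing to \eqref{eq:sum} or to $\dim X_E$. List every other $\gamma_\lambda$ exactly $[l_\lambda:F]\,m_\lambda$ times. Give it weight $1$ if $\lambda$ is exceptional, and weight $d_\lambda$ otherwise. Then \eqref{eq:sum} and Propositions \ref{prop:forms}(ii), \ref{prop:key} and \ref{prop:weighted} yield
\begin{equation}\label{eq:upper}
 \trdeg_kk(E)+\sum_{\lambda\text{ not exceptional}}\dim X_\lambda\leq\nu(\alpha).
\end{equation}
By \eqref{eq:cd}, it follows that $\ed_p[E]\leq\nu(\alpha)+c_p(h_1,\ldots,h_m)$.

\emph{Lower bound.} Extend the list $\theta_1,\ldots,\theta_m$ to $\theta_1,\ldots,\theta_M$ by appending $\gcd(\theta)$ copies of $\theta/\gcd(\theta)$ for each isotropic component $\theta$ of $\alpha^\flat$. Put $h_j:=1$ for $j>m$. Then
\[
 \nu(\theta_j)=1-q(\theta_j)\qquad\text{and}\qquad\sum_j\nu(\theta_j)=\nu(\alpha).
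\]
For quivers, let $\X_j:=\Rep_{\Gamma,\theta_j}$. In the parabolic case, $\alpha^\flat$ is the dimension vector of the type $\tau'$ from Lemma \ref{lem:type}, so it has at most one component. Let $\X_j$ parameterize parabolic bundles of type $\tau'/M$ and degree $0$, except that $\X_1$ has degree $e$ if $\tau'=\tau$.

In both cases, $\X_j$ contains $G_j^{\oplus h_j}$ for some object $G_j$ over $k$. There is also an object $E_0$ over $k$, possibly zero, such that $E_0\oplus E_1\oplus\cdots\oplus E_M$ lies in $\X$ whenever each $E_j$ lies in $\X_j$.

Let $(E_1,\ldots,E_M)$ be a geometric generic point of $\prod\X_j$, and let $F'$ be the residue field of this point. Applying \eqref{eq:upper} to $\X_j$ gives
\[
 \dim\End(E_j)-q(\theta_j)=\trdeg_kk(E_j)\leq1-q(\theta_j).
\]
So each $E_j$ is a brick, and $\trdeg_kF'=\nu(\alpha)$.

Let $\Y_j$ be the rigidification of $\X_j$ along the scalars $\Gm$, as in \cite[Section 5.1]{acv}. The total space of a representation, or the fiber of a bundle at $x_1$, defines a vector bundle of weight one on $\X_j$. Its projectivization descends to a Severi-Brauer scheme over $\Y_j$. A fiber of this scheme has a rational point if and only if the corresponding point of $\Y_j$ lifts to $\X_j$. Let $X$ be the product of these schemes over $\Y:=\prod\Y_j$. The generic point of $\Y$ is $\Spec F'$, since the $E_j$ are bricks.

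The object $G_j^{\oplus h_j}$ defines a morphism $B\mathrm{PGL}_{h_j}\to\Y_j$. Hence any central simple algebras $A_j$ of degree $h_j$ over a field $L\supseteq k$ define a point $y\in\Y(L)$, and $X_y$ has points over the same fields as $\prod\SB(A_j)$. Lemma \ref{lem:special} and \eqref{eq:cd} now imply
\begin{equation}\label{eq:generic}
 \cd_p(X_{F'})\geq c_p(h_1,\ldots,h_m).
\end{equation}

Put $E:=E_0\oplus\cdots\oplus E_M$. We have $k(E)\subseteq F'$. This extension is algebraic, because the summands of $E$ are defined over the algebraic closure of $k(E)$. We claim that $E$ has a form over $L\supseteq F'$ only if every $E_j$ has one; the converse is clear. For $j>m$, the brick $E_j$ has a form over $k(E_j)$ by Propositions \ref{prop:forms} and \ref{prop:key}, since $\gcd(\theta_j)=1$. For $j\leq m$, we have $2\theta_j\not\leq\alpha$. So $E_j$ is the only indecomposable summand of $E$ with dimension vector $\theta_j$, and it occurs once. Given a form of $E$ over $L$, consider its indecomposable summand that contains $E_j$ over $\bar L$. This summand becomes a sum of Galois conjugates of $E_j$ over $\bar L$, so it is a form of $E_j$.

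Thus $X_E$ and $X_{F'}$ have points over the same extensions of $F'$. By \eqref{eq:cd} and \eqref{eq:generic}, we get $\ed_p[E]\geq\nu(\alpha)+c_p(h_1,\ldots,h_m)$.
\end{proof}

\begin{corollary}\label{cor:generic}
If $\alpha$ is nef and anisotropic with connected support, then $\X$ has the genericity property. Its generic object $E$ is a brick with $\cd_p(X_E)=c_p(h_1)$.
\end{corollary}
\begin{proof}
In the proof above we have $M=1$ and $E_0=0$.
\end{proof}

For generalized Kronecker quivers, this genericity statement is \cite[Theorem 1.4]{scavia}. For parabolic bundles, the corollary applies if $g\geq2$, and also if $g=1$ and at least one flag is nontrivial. For ordinary vector bundles of rank $r$, the vector $\alpha$ is nef and isotropic if $g=1$, and $\alpha^\flat=0$ if $g=0$. So Theorem \ref{thm:main} returns the values $r$ and $0$ found in \cite{bdh}.

\begin{example}
Let $\Gamma$ be the Kronecker quiver with $n\geq3$ arrows, and let $\alpha=(a,b)$ with $1\leq a\leq b$. Then $\alpha^\flat=(a,b')$ for $b':=\min(b,\lfloor na/2\rfloor)$. Hence
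\[
 \ed_p(\Rep_{\Gamma,\alpha})=1+nab'-a^2-b'^2+c_p(\gcd(a,b')).
\]
\end{example}

\begin{example}
Consider bundles of rank $r\geq5h$ and any degree on $\mathbb{P}^1$, with a subspace of dimension $2h$ in each of five fibers. Here $\alpha^\flat=h\cdot(5;2,2,2,2,2)$, so the essential dimension is $5h^2+1+c_0(h)$. This equals $5h^2+h$ if $h$ is a prime power. In contrast, the generic object of degree $0$ and rank $r\geq10h$ is defined over $k$.
\end{example}

\section{Essential Dimension in Homological Dimension Two}\label{sec:two}
Let $\X$ be one of the following stacks, and define integers $n\geq1$ and $a\geq2$ as indicated.
\begin{itemize}
\item[(K)] Let $k=\mathbb{C}$, and let $S$ be a projective K3 or abelian surface. Let $v=nv_0$ for a primitive Mukai vector $v_0$ of positive rank with $a:=v_0^2\geq2$. Then $\X$ parameterizes Gieseker semistable sheaves with Mukai vector $v$. We assume that the polarization is $v$-general, so that all their stable factors have Mukai vector in $\bbN v_0$.
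\item[(H)] Let $C$ be as in Section \ref{sec:one}, with $g\geq2$. Then $\X$ parameterizes semistable Higgs bundles of rank $r$ and degree $e$. Put $n:=\gcd(r,e)$, $v_0:=(r,e)/n$ and $a:=(2g-2)(r/n)^2$.
\item[(L)] Here $\X$ parameterizes $n$-dimensional representations of the fundamental group of a closed oriented surface of genus $g\geq2$. Put $v_0:=1$ and $a:=2g-2$.
\end{itemize}
In case (L), we work with all geometric objects. In cases (K) and (H), we work with the semistable geometric objects whose stable factors have class in $\bbN v_0$. These categories are closed under kernels, images and cokernels. An object of class $bv_0$ is said to have \emph{multiplicity} $b$; it has at most $b$ composition factors. If $E$ and $E'$ have multiplicities $b$ and $b'$, then $\chi(E,E')=-abb'$, and $\Ext^2(E,E')$ is dual to $\Hom(E',E)$. Therefore
\begin{equation}\label{eq:eta}
 \eta(E,E')=abb'+\dim\Hom(E',E)\leq(a+1)bb'.
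\end{equation}
In particular, a brick of multiplicity $b$ satisfies
\begin{equation}\label{eq:brick}
 \trdeg_kk(E)\leq ab^2+2.
\end{equation}

\begin{proposition}\label{prop:cy}
If $E$ has multiplicity $n\geq 1$ and is not a brick, then $\ed_p[E]\leq an^2+2$.
\end{proposition}
\begin{proof}
We use induction on $n$. Together with \eqref{eq:brick}, the inductive hypothesis gives $\delta(N)\leq ab^2+1$ for every object $N$ of multiplicity $b<n$.

Let $E_\sigma$ be an indecomposable summand of $E$, of multiplicity $b$, and let $d$ be the degree of its division algebra. For generic $\varphi\in\frakj(E_\sigma)$, let $r_1\geq\cdots\geq r_t\geq1$ be the multiplicities of the nonzero $Z_i(\varphi)$, and put $r_{t+1}:=0$. Then $d$ divides each $ar_i$. In case (K), this follows from Proposition \ref{prop:forms}(iii) for the functors $\Ext^j(P,-)$ with $P$ a sheaf on $S$, because $v_0$ is an integral combination of Mukai vectors of sheaves. In cases (H) and (L), $d$ even divides each $r_i$, as in Proposition \ref{prop:key}.

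If $E_\sigma$ is a brick, then \eqref{eq:brick} gives
\begin{equation}\label{eq:any}
 \trdeg_kk(E_\sigma)+d-1\leq ab^2+ab+1.
\end{equation}
Otherwise $t\geq2$. Put $T:=\sum_ir_ir_{i+1}$. The object $N_i$ in Theorem \ref{thm:count} has multiplicity $r_i-r_{i+1}<n$. By \eqref{eq:eta}, the $i$-th summand in that theorem is at most
\[
 a(r_i-r_{i+1})^2+1+(a+1)(2r_ir_{i+1}-r_{i+1}^2)=ar_i^2+2r_ir_{i+1}-r_{i+1}^2+1.
\]
Summing over $1\leq i\leq t$ gives $\trdeg_kk(E_\sigma)\leq a\sum r_i^2+2T+2$. Since $d\leq ar_t\leq aT$ and $a\geq2$, we obtain
\[
 \trdeg_kk(E_\sigma)+d-1\leq a\sum_ir_i^2+2aT+1\leq ab^2+1.
\]
By Proposition \ref{prop:forms}(ii), this settles the case where $E$ is indecomposable. It also shows that \eqref{eq:any} holds for every $E_\sigma$.

Suppose finally that $E$ is a sum of $u\geq2$ indecomposables, of multiplicities $b_1,\ldots,b_u$. We have $n^2-\sum b_j^2=\sum b_j(n-b_j)\geq(u-1)n$. So Proposition \ref{prop:forms}(ii), \eqref{eq:sum} and \eqref{eq:any} give
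\[
 \ed_p[E]\leq a\sum_jb_j^2+an+u\leq an^2+2-(u-2)(an-1)\leq an^2+2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cy}
In each of the cases \textup{(K)}, \textup{(H)} and \textup{(L)}, there is an irreducible component of $\X$ whose generic object $E$ is a brick with
\[
 \ed_p(\X)=\ed_p[E]=an^2+2+\cd_p(X_E).
\]
In cases \textup{(H)} and \textup{(L)}, one has $\cd_p(X_E)=c_p(n)$.
\end{theorem}
\begin{proof}
Let $\X^\circ\subseteq\X$ be the open substack of bricks in case (K), of stable Higgs bundles in case (H), and of absolutely irreducible representations in case (L). It is smooth of dimension $an^2+1$, by \cite{mukai}, \cite{biswasramanan} and \cite{goldman} respectively. So the field of moduli at each of its generic points has transcendence degree $an^2+2$.

The stack $\X^\circ$ carries a nonzero vector bundle of weight one; in case (K), take the global sections of a high twist. We apply Lemma \ref{lem:special} to the resulting Severi-Brauer scheme over the rigidification of $\X^\circ$. It shows that for each $E'$ in $\X^\circ$, there is a generic point $E$ of $\X^\circ$ with
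\begin{equation}\label{eq:last}
 \cd_p(X_{E'})\leq\cd_p(X_E).
\end{equation}

In case (K), stable sheaves with Mukai vector $v$ exist by \cite[Theorem 4.4]{kls}, so $\X^\circ$ is not empty. The claim follows from \eqref{eq:brick}, \eqref{eq:last} and Proposition \ref{prop:cy}.

In cases (H) and (L), the division algebra of a brick has degree dividing $n$. Hence \eqref{eq:brick} and Proposition \ref{prop:cy} give $\ed_p(\X)\leq an^2+2+c_p(n)$. In case (H), let $E'$ be the generic vector bundle of rank $r$ and degree $e$, which is stable, with zero Higgs field. In case (L), the surface group has a free quotient of rank $g$; let $E'$ be its representation by $g$ generic matrices. Corollary \ref{cor:generic}, for vector bundles or for the quiver with $g$ loops, gives $\cd_p(X_{E'})=c_p(n)$. By \eqref{eq:last}, the upper bound is attained at a generic point of $\X^\circ$.
\end{proof}

\end{document}
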